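\documentclass[letterpaper,11pt]{article}
\usepackage[hmargin=1in,vmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Mc}{\widehat{M}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Convexified Packing and Dimension-Free Duality\\ in Hilbert Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a convex body lying inside another convex body $K$, and measure distances in the Hilbert metric of $K$. A \emph{convexified packing} of $G$ is a sequence of points, each far from the convex hull of those before it. Arya and Mount recently bounded convexified packing numbers by packing numbers of the polar bodies, with constants independent of the dimension. They left open the other half of a dimension-free duality theory, which is to bound ordinary packing numbers by convexified ones.

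We prove such a bound for all bodies and all radii, up to doubly logarithmic factors. If convexified packings of radius $\alpha$ have at most $m$ points and $L = \ln\ln m$, then ordinary packings of radius $O(L^2\alpha)$ have at most $m^{O(L^2)}$ points. It follows that both ordinary and convexified packing numbers are preserved under polarity, up to the same factors. By the recently announced counterexample to duality of metric entropy, some loss is unavoidable. We also show that polynomial duality does hold when either body is an ellipsoid, and that it holds for all bodies, with exponent one, once the radius exceeds the double logarithm of the packing number by a constant.

The proof sandwiches polyhedra between the sublevel sets of a relative entropy function and their neighborhoods. Large distances are handled by showing that the logarithm of a packing number can take the place of the dimension in a classical symmetry estimate.
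\end{abstract}

\section{Introduction} \label{s:intro}

How the metric entropy of a convex body behaves under polarity is a long-studied question in convexity. For origin-symmetric convex bodies $G$ and $K$ in $\RE^d$, let $N(G,K)$ be the least number of translates of $K$ that cover $G$. The duality conjecture, which goes back to Pietsch~\cite{Pie72}, asserts that $N(G,aK) \leq N(K^\circ,G^\circ)^b$ for absolute constants $a$ and $b$, where $K^\circ$ denotes the polar body.

Known results are of two kinds. The first kind depends on the dimension. K\"onig and Milman~\cite{KoM87} proved duality up to a factor exponential in $d$, and E.~Milman~\cite{Mil07} proved it with $a$ and $b$ polylogarithmic in $d$. The second kind is dimension-free, but restricts one of the bodies. Following work of Bourgain, Pajor, Szarek, and Tomczak-Jaegermann~\cite{BPST89}, Artstein, Milman, and Szarek~\cite{AMS04} proved the conjecture when one body is an ellipsoid. With Tomczak-Jaegermann~\cite{AMST04}, they extended this to spaces with bounded $K$-convexity constant. For this purpose they introduced convexified packing, which splits the problem into a \emph{duality stage} (convexified packing respects polarity) and a \emph{geometric stage} (convexified packing controls ordinary packing). A recent preprint~\cite{OAI26} gives counterexamples to the unrestricted conjecture.

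Arya and Mount~\cite{ArM26a,ArM26b} have taken up these questions in Hilbert geometry, which includes hyperbolic space and has all finite-dimensional normed spaces as local limits. Throughout, $G$ and $K$ are convex bodies in $\RE^d$ with $0 \in \interior G$ and $G \subset \interior K$. Neither is assumed to be symmetric. Distances in $G$ are measured in the Hilbert metric of $K$ (see Section~\ref{s:prelim}). The \emph{packing number} $M(G,K;\alpha)$ is the largest number of points of $G$ at pairwise distance at least $\alpha$. A sequence is \emph{convexly $\alpha$-separated} if each point has distance at least $\alpha$ from the convex hull of the earlier ones, and the \emph{convexified packing number} $\Mc(G,K;\alpha)$ is the greatest length of such a sequence in $G$. Clearly $\Mc \leq M$. The polar pair $(K^\circ,G^\circ)$ satisfies the same assumptions as $(G,K)$.

The duality theorem of~\cite{ArM26a} has constants exponential in $d$. In~\cite{ArM26b}, Arya and Mount carried out the duality stage with absolute constants. Their main theorem, with the constants given by its proof, states that for all $\alpha > 0$,
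\begin{equation} \label{eq:am}
    \Mc(G,K;\alpha)
        ~\leq~ 11\, \Mc\big(K^\circ,G^\circ;\tfrac{3\alpha}{16}\big)^2 \, M\big(K^\circ,G^\circ;\tfrac{3\alpha}{16}\big).
\end{equation}
They left two problems open. One is the geometric stage, without which Eq.~\eqref{eq:am} gives no upper bound on ordinary packing numbers. The other is whether the ordinary packing number on the right can be replaced by a convexified one. We solve both up to doubly logarithmic factors. Our main result is the geometric stage.

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ with the following property. Let $\alpha > 0$, let $m \geq 16$ be an integer, and let $L = \ln\ln m$. If $\Mc(G,K;\alpha) \leq m$, then
\[
    M(G,K;\, C L^2 \alpha) ~\leq~ m^{C L^2}.
\]
\end{theorem}

In terms of the entropy $\ln m$, both losses are polylogarithmic. There is no dependence on the dimension, on the diameter of $G$, or on the shapes of the bodies. Together with Eq.~\eqref{eq:am}, this yields duality for both kinds of packing.

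\begin{theorem} \label{thm:duality}
There is an absolute constant $C$ such that, for $\alpha$, $m$, and $L$ as above:
\begin{enumerate}
\item[$(i)$] If $M(K^\circ,G^\circ;\alpha) \leq m$, then $M(G,K;\, C L^2\alpha) \leq m^{C L^2}$.
\item[$(ii)$] If $\Mc(K^\circ,G^\circ;\alpha) \leq m$, then $\Mc(G,K;\, C L^2\alpha) \leq m^{C L^2}$.
\end{enumerate}
\end{theorem}

Granting the counterexample of~\cite{OAI26}, the factor $L^2$ cannot be replaced by a constant in Theorem~\ref{thm:main} or in Theorem~\ref{thm:duality}(i). Indeed, take symmetric bodies $G_0$ and $K$, and let $G = tG_0$. As $t \to 0$, the Hilbert metrics on $G$ and $K^\circ$, divided by $t$, converge uniformly to the metric of the norm of $K$ on $G_0$ and that of the norm of $G_0^\circ$ on $K^\circ$. A loss-free version of either statement would therefore imply the duality conjecture. Nevertheless, polynomial duality holds in two natural settings.

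\begin{theorem} \label{thm:lossless}
Let $\alpha > 0$.
\begin{enumerate}
\item[$(i)$] Let $L = \ln\ln \max\{16, M(K^\circ,G^\circ;\alpha)\}$. Then
\[
    M(G,K;\, 3\alpha + L + 7) ~\leq~ M(K^\circ,G^\circ;\alpha).
\]
\item[$(ii)$] If $G$ or $K$ is an ellipsoid, then $M(G,K;C\alpha) \leq M(K^\circ,G^\circ;\alpha)^C$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

By part~(i), when $\alpha \geq L+7$ duality holds with exponent one and radius $4\alpha$. This has no counterpart in normed spaces, where all radii are alike. Part~(ii) extends the theorem of Artstein, Milman, and Szarek to hyperbolic space. In Theorems~\ref{thm:duality} and~\ref{thm:lossless}, the reverse inequalities follow by exchanging the two pairs.

Section~\ref{s:techniques} outlines the argument, and Section~\ref{s:prelim} fixes notation. Section~\ref{s:entropy} shows how to subdivide a set of moderate diameter, and Section~\ref{s:large} deals with large distances. Theorems~\ref{thm:main} and~\ref{thm:duality} are proved in Section~\ref{s:general}, and Theorem~\ref{thm:lossless} in Section~\ref{s:lossless}.

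\section{Overview of Techniques} \label{s:techniques}

Suppose that $\Mc(G,K;\alpha) \leq m$. To bound the packing number, we give each point of $G$ a short description that locates it approximately. A longest convexly separated sequence $V$ has at most $m$ points, and every point of $G$ is close to the barycenter of some probability measure $Q$ on $V$. There are far too many measures to list. However, $Q$ has relative entropy at most $\ln m$ with respect to the uniform measure $P$. We will change the reference measure $P$ repeatedly until this entropy is tiny.

The barycenters of the measures of relative entropy at most $s$ form a convex set $B_P(s)$. The bound on $\Mc$ implies that, within $G$, a polyhedron with at most $m$ facets can be sandwiched between any convex set and its $\alpha$-neighborhood. Apply this to $B_P(s/2)$. A point of $B_P(s)$ either moves into $B_P(s/2)$ at a cost of $\alpha$, or it lies beyond one of the facets. In the second case, the facet determines a new reference measure for which the point has entropy at most $s/2$. Thus, one symbol from an alphabet of size $m+1$ halves the entropy. After about $L$ halvings the entropy is a small constant.

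Small entropy gives an additive approximation, whereas the Hilbert metric is multiplicative. Converting one into the other costs a factor exponential in the diameter, and the diameter can be nearly $m\alpha$. We therefore first cut $G$ into pieces of diameter $O(L(\alpha+L))$. The key fact is that the exponential of the Funk distance to a point $x$ agrees on $G$ with a single affine function, up to a factor $O(e^{2\alpha}\ln m)$. We call this function a \emph{dual point} of $x$. Since it is affine, being far from each of several points in the Funk distance implies being far from their convex hull. The Funk distance is not symmetric, so a ball-growing argument is needed to put the points in a suitable order. Dual points also map $G$ into $K^\circ$ with little contraction, which gives Theorem~\ref{thm:lossless}(i).

\section{Preliminaries} \label{s:prelim}

The polar of $K$ is $K^\circ = \{y : \inner{x}{y} \leq 1 \text{ for all } x \in K\}$. All constants hidden by $O(\cdot)$ are absolute. Throughout, $\alpha > 0$ is a real number, $m \geq 16$ is an integer, and
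\[
    k ~=~ \ln m, \qquad L ~=~ \ln k ~\geq~ 1.
\]

\subsection{Funk and Hilbert Distances} \label{s:hilbert}

Let $\Aff$ be the cone of nonzero affine functions that are nonnegative on $K$. These are the positive multiples of the functions $f_y = 1 - \inner{\cdot}{y}$ for $y \in K^\circ$, and they are positive on $\interior K$. For $x \in \interior K$, the set $\Aff_x = \{a \in \Aff : a(x) = 1\}$ is compact and convex. The \emph{Funk distance} and the \emph{Hilbert distance} are
\[
    F(u,x) ~=~ \ln \max_{a \in \Aff_x} a(u)
    \qquad\text{and}\qquad
    d_K(u,x) ~=~ \frac{F(u,x) + F(x,u)}{2}.
\]
The Funk distance satisfies the triangle inequality, and it is nonnegative because $\Aff_x$ contains the constant function $1$. Identifying $y \in K^\circ$ with the ray of $f_y$, the Hilbert metrics of the two pairs are
\begin{equation} \label{eq:cross}
    d_K(x,x') = \frac12 \max_{a,a' \in \Aff} \ln \frac{a(x)\,a'(x')}{a(x')\,a'(x)},
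    \qquad
    d_{G^\circ}(a,a') = \frac12 \max_{x,x' \in G} \ln \frac{a(x)\,a'(x')}{a(x')\,a'(x)}.
\end{equation}
We use two standard facts (see, e.g., \cite{PaT14}). Open and closed Hilbert balls are convex, and the Hilbert distance is additive along segments. By the first fact, a subset of $G$ has the same diameter as its closed convex hull. Unless stated otherwise, balls and diameters refer to $d_K$.

\subsection{Packings and Covers} \label{s:packings}

A maximal $\alpha$-separated set shows that $G$ is covered by $M(G,K;\alpha)$ open balls of radius $\alpha$ centered in $G$. Conversely, if $G$ is covered by $n$ sets of diameter less than $\beta$, then $M(G,K;\beta) \leq n$. Points spaced $\alpha$ apart along a segment are convexly $\alpha$-separated, and so
\begin{equation} \label{eq:diam}
    \diam G ~\leq~ \alpha \cdot \Mc(G,K;\alpha).
\end{equation}

\subsection{Relative Entropy} \label{s:kl}

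Let $V \subset G$ be finite. A \emph{measure} means a probability measure on $V$, and it is \emph{positive} if every point has positive mass. The barycenter of $Q$ is $b(Q) = \sum_v Q(v)\,v$. For positive $P$, the relative entropy $\KL{Q}{P} = \sum_v Q(v) \ln (Q(v)/P(v))$ is convex and continuous in $Q$. The following facts are standard. The first is due to Csisz\'ar~\cite{Csi75}, and the second is Pinsker's inequality (see also~\cite[Section~11.6]{CoT06}).

\begin{lemma} \label{lem:kl}
Let $P$ be a positive measure.
\begin{enumerate}
\item[$(i)$] If $P'$ minimizes $\KL{\cdot}{P}$ over a closed convex set $\Pi$ of measures, then $\KL{Q}{P'} \leq \KL{Q}{P} - \KL{P'}{P}$ for all $Q \in \Pi$.
\item[$(ii)$] For every measure $Q$, we have $\sum_v |Q(v) - P(v)| \leq \sqrt{2\,\KL{Q}{P}}$.
\end{enumerate}
\end{lemma}

For $s \geq 0$, define the \emph{entropy body}
\[
    B_P(s) ~=~ \{ b(Q) : \KL{Q}{P} \leq s \}.
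\]
It is a nonempty compact convex subset of $\conv V$. These are the sublevel sets of the Cram\'er transform of $P$, which have been studied in convexity by Lata{\l}a and Wojtaszczyk~\cite{LaW08}, among others.

\section{Sandwiching and Entropy Reduction} \label{s:entropy}

In this section we assume that $\Mc(G,K;\alpha) \leq m$. We begin with the sandwiching property.

\begin{lemma} \label{lem:sandwich}
Let $B \subseteq G$ be nonempty, compact, and convex. There are at most $m$ open halfspaces, each disjoint from $B$, whose union contains every $x \in G$ with $d_K(x,B) \geq \alpha$.
\end{lemma}

\begin{proof}
Suppose that $H_1,\ldots,H_{j-1}$ have been chosen, and some $x_j \in G$ with $d_K(x_j,B) \geq \alpha$ lies in none of them. The open ball of radius $\alpha$ about $x_j$ is an open convex set disjoint from $B$. Hence it is contained in an open halfspace $H_j$ disjoint from $B$.

All points chosen after $x_j$ lie in the complement of $H_j$. So does their convex hull, which therefore has distance at least $\alpha$ from $x_j$. Read backwards, the chosen points are thus convexly $\alpha$-separated, and the process stops after at most $m$ steps.
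\end{proof}

The next lemma turns each halfspace into a new reference measure.

\begin{lemma} \label{lem:tilt}
Let $P$ be a positive measure, and let $H$ be an open halfspace that meets $\conv V$ and is disjoint from $B_P(t)$. There is a positive measure $P_H$ such that
\[
    B_P(s) \cap H ~\subseteq~ B_{P_H}(s-t) \qquad \text{for all $s \geq t$}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ consist of the measures whose barycenter lies in the closure of $H$, and let $P_H$ minimize $\KL{\cdot}{P}$ over $\Pi$. Since $H$ is open and meets $\conv V$, some positive measure $Q_0$ has $b(Q_0) \in H$. By Lemma~\ref{lem:kl}(i), $\KL{Q_0}{P_H}$ is finite, so $P_H$ is positive.

For $0 < \lambda \leq 1$, the barycenter of $(1-\lambda)P_H + \lambda Q_0$ lies in $H$, so the relative entropy of this measure with respect to $P$ exceeds $t$. Letting $\lambda \to 0$ gives $\KL{P_H}{P} \geq t$. The inclusion now follows from Lemma~\ref{lem:kl}(i).
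\end{proof}

Combining these, we can divide the entropy by any factor $r$. The case $r = 2$ is the halving step of Section~\ref{s:techniques}.

\begin{lemma} \label{lem:step}
Let $P$ be a positive measure, $s > 0$, and $r \geq 2$ an integer. There is a family of at most $rm$ positive measures such that every point of $B_P(s)$ is within distance $(r-1)\alpha$ of $B_{P'}(s/r)$ for some $P'$ in the family.
\end{lemma}

\begin{proof}
Let $B_i = B_P(is/r)$. Apply Lemma~\ref{lem:sandwich} to each of $B_1,\ldots,B_{r-1}$. The family consists of $P$ and the measures $P_H$, for the resulting halfspaces $H$ that meet $\conv V$. It has at most $1 + (r-1)m \leq rm$ members.

Start from a point $x \in B_r$, with $i = r$. As long as $i \geq 2$ and $d_K(x,B_{i-1}) < \alpha$, replace $x$ by a point of $B_{i-1}$ within distance $\alpha$, and decrease $i$ by one. The point moves at most $(r-1)\alpha$ in total, and it ends in $B_i$. If $i = 1$, we take $P' = P$. Otherwise $x$ lies in one of the halfspaces $H$ chosen for $B_{i-1}$, and Lemma~\ref{lem:tilt} gives $x \in B_{P_H}(s/r)$.
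\end{proof}

Iterating this step yields the main tool of the section.

\begin{lemma} \label{lem:reduce}
Let $S \subseteq G$ have diameter at most $\Delta$. Let $r \geq 2$ and $J \geq 1$ be integers such that
\[
    \eta ~:=~ \big(e^{2\Delta} - 1\big) \sqrt{2k / r^J} ~\leq~ \tfrac12 .
\]
Then $S$ is covered by at most $(rm)^J$ sets of diameter at most $2Jr\alpha + 4\eta$.
\end{lemma}

\begin{proof}
We may assume that $S$ is compact and convex. Let $V$ be the set of points of a longest convexly $\alpha$-separated sequence in $S$, and let $P_0$ be the uniform measure on $V$. Every point of $S$ is within distance $\alpha$ of $\conv V$, for otherwise it could be appended. Since $\KL{Q}{P_0} \leq \ln |V| \leq k$ for all $Q$, we have $\conv V = B_{P_0}(k)$. Applying Lemma~\ref{lem:step} recursively to depth $J$, we obtain at most $(rm)^J$ measures $P$ such that every point of $S$ is within distance $\alpha + J(r-1)\alpha \leq Jr\alpha$ of one of the sets $B_P(k/r^J)$.

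It remains to show that $B_P(k/r^J)$ lies within distance $2\eta$ of $z = b(P)$. Let $x = b(Q)$ with $\KL{Q}{P} \leq k/r^J$, and let $a \in \Aff_z$. For $v \in V$, both $F(v,z)$ and $F(z,v)$ are at most $2\Delta$, so $|a(v) - 1| \leq e^{2\Delta} - 1$. By Lemma~\ref{lem:kl}(ii),
\[
    |a(x) - 1| ~=~ \Big| \sum_{v} \big(Q(v) - P(v)\big)\big(a(v) - 1\big) \Big| ~\leq~ \eta.
\]
Hence $d_K(x,z) \leq \frac12 \ln \frac{1+\eta}{1-\eta} \leq 2\eta$.
\end{proof}

\section{Dual Points and Large Distances} \label{s:large}

Let $x \in G$ and $\Lambda \geq 1$. A function $x^* \in \Aff_x$ is a \emph{$\Lambda$-dual point} of $x$ if
\[
    x^*(u) ~\geq~ e^{F(u,x)} / \Lambda \qquad \text{for all $u \in G$}.
\]
In other words, $\Lambda x^*$ dominates every member of $\Aff_x$ on $G$. By the classical bound on the asymmetry of a convex body about its centroid, the centroid of $\Aff_x$ is a $(d+1)$-dual point. This is essentially Vinberg's duality map~\cite{Vin63}. The following lemma replaces the dimension by $\ln m$. The quantity being bounded is akin to the total sensitivity of Langberg and Schulman~\cite{LaS10}, and the proof uses the familiar device of extracting a nearly diagonal submatrix by random sampling.

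\begin{lemma} \label{lem:dual-point}
Suppose that $\Mc(G,K;\alpha) \leq m$ or $M(K^\circ,G^\circ;\alpha) \leq m$. Then every $x \in G$ has a $\Lambda$-dual point, where $\Lambda = 576\, k\, e^{2\alpha}$.
\end{lemma}

\begin{proof}
Let $p = \lfloor 8k \rfloor + 1 \leq 9k$ and $\theta = e^{-2\alpha}/8$, so that $\Lambda \geq 8p/\theta$. For $u \in G$, let $w(u) = e^{-F(u,x)}$, and choose $a_u \in \Aff_x$ with $w(u)\,a_u(u) = 1$.

Suppose that $x$ has no $\Lambda$-dual point. Then the open sets $\{a : w(u)\,a(u) < 1/\Lambda\}$, for $u \in G$, cover $\Aff_x$, and finitely many of them suffice. By the minimax theorem, there is a finitely supported random point $u$ of $G$ such that
\[
    \mathbb{E}\big[ w(u)\,a(u) \big] ~\leq~ 1/\Lambda \qquad \text{for all $a \in \Aff_x$}.
\]
Take independent copies $u_1,\ldots,u_{4p}$, and write $w_i = w(u_i)$ and $a_i = a_{u_i}$. Call $i$ \emph{good} if $\sum_{j \neq i} w_j\,a_i(u_j) \leq \theta$. Given $u_i$, this sum has expectation at most $4p/\Lambda \leq \theta/2$. By Markov's inequality, $i$ is good with probability at least $1/2$. Fix an outcome with at least $2p$ good indices, keep $2p$ of them, and group them into $p$ pairs.

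A \emph{transversal} is a set containing one index from each pair. The complement $\bar{A}$ of a transversal $A$ among the kept indices is also a transversal. Define
\[
    W_A = \sum_{i \in A} w_i, \qquad
    z_A = \frac{1}{W_A} \sum_{i \in A} w_i u_i \in G, \qquad
    a_A = \sum_{i \in A} a_i \in \Aff.
\]
Since $w_i\,a_i(u_i) = 1$ and all kept indices are good, any two transversals satisfy
\begin{equation} \label{eq:transversal}
    |A \cap B| ~\leq~ W_B\, a_A(z_B) ~\leq~ |A \cap B| + \theta p .
\end{equation}

Let $\mathcal{T}$ be a maximal family of transversals, any two of which differ in at least $p/4$ pairs. By Hoeffding's inequality, at most a fraction $e^{-p/8}$ of all transversals differ from a given one in fewer than $p/4$ pairs. Hence $|\mathcal{T}| \geq e^{p/8} > m$. We show that this contradicts each of the two hypotheses.

Fix $A \in \mathcal{T}$. By Eq.~\eqref{eq:transversal}, we have $a_{\bar{A}} \leq \theta\, a_A$ at $z_A$. At $z_B$, for any other $B \in \mathcal{T}$, the ratio $a_{\bar{A}}/a_A$ is at least $(p/4)/(2p) = 1/8$. The inequality $a_{\bar{A}} \geq a_A/8$ extends to the convex hull of these points $z_B$. By Eq.~\eqref{eq:cross}, the distance from $z_A$ to that hull is at least $\frac12 \ln \frac{1}{8\theta} = \alpha$. Therefore $\Mc(G,K;\alpha) > m$.

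Similarly, for distinct $A,B \in \mathcal{T}$, Eq.~\eqref{eq:transversal} gives
\[
    \frac{a_A(z_A)}{a_B(z_A)} \cdot \frac{a_B(z_{\bar{A}})}{a_A(z_{\bar{A}})}
        ~\geq~ \frac{p}{2p} \cdot \frac{p/4}{\theta p} ~=~ e^{2\alpha}.
\]
Thus $d_{G^\circ}(a_A,a_B) \geq \alpha$, and $M(K^\circ,G^\circ;\alpha) > m$.
\end{proof}

Points that are far apart in the Hilbert distance are far apart in the Funk distance in at least one of the two directions. The next lemma finds a large subset on which these directions are consistent. Its proof is a ball-growing argument in the manner of Seymour~\cite{Sey95}.

\begin{lemma} \label{lem:order}
Let $X \subseteq G$ have $n \geq 1$ points, let $\gamma > 0$, and let $g \geq 1$ be an integer with $2^g \geq 4 \ln n$. If distinct points of $X$ have Hilbert distance greater than $g\gamma$, then $X$ contains a sequence $x_1,x_2,\ldots$ of at least $\sqrt{n}$ points such that $F(x_i,x_j) > \gamma$ whenever $i < j$.
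\end{lemma}

\begin{proof}
We use induction on $n$, the case $n = 1$ being trivial. Let $n \geq 2$, fix $v \in X$, and define
\[
    X_r = \{u \in X : F(v,u) \leq r\gamma\}, \qquad
    X'_r = \{u \in X : F(u,v) \leq r\gamma\}.
\]
By hypothesis, $X_g \cap X'_g = \{v\}$. So one of these two sets has at most $(n+1)/2 \leq 3n/4$ points.

Suppose that it is $X_g$, and let $\xi_r = |X_r|/n$. We claim that $\xi_{r+1} \leq \sqrt{\xi_r}$ for some $0 \leq r < g$. Otherwise, as $\xi_0 \geq 1/n$, we would have $\xi_g > n^{-1/2^g} \geq e^{-1/4} > 3/4$. For this $r$, the sets $X_r$ and $X \setminus X_{r+1}$ are nonempty proper subsets of $X$. By the triangle inequality, $F(u,u') > \gamma$ for $u \in X_r$ and $u' \in X \setminus X_{r+1}$. Apply the induction hypothesis to both sets, and list the sequence from $X_r$ first. The total length is at least
\[
    \sqrt{n}\,\Big( \sqrt{\xi_r} + \sqrt{1 - \xi_{r+1}} \Big)
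        ~\geq~ \sqrt{n}\,\big( \xi_{r+1} + 1 - \xi_{r+1} \big) ~=~ \sqrt{n}.
\]
If the small set is $X'_g$, we argue in the same way and list the sequence from $X'_r$ last.
\end{proof}

\begin{lemma} \label{lem:coarse}
If $\Mc(G,K;\alpha) \leq m$, then $G$ is covered by at most $m^2$ sets of diameter $O(L(\alpha+L))$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be as in Lemma~\ref{lem:dual-point}. Set $\gamma = 2\alpha + \ln\Lambda = O(\alpha + L)$, $n = m^2 + 1$, and $g = \lceil \log_2 (4 \ln n) \rceil = O(L)$. It suffices to show that $M(G,K;2g\gamma) < n$.

If not, Lemma~\ref{lem:order} gives more than $m$ points $x_1,x_2,\ldots$ with $F(x_i,x_j) > \gamma$ for $i < j$. Let $x_j^*$ be a $\Lambda$-dual point of $x_j$. Then $x_j^*(x_i) \geq e^{\gamma}/\Lambda = e^{2\alpha}$ for all $i < j$. Since $x_j^*$ is affine, the same bound holds at every $u \in \conv\{x_1,\ldots,x_{j-1}\}$. Hence $d_K(u,x_j) \geq F(u,x_j)/2 \geq \alpha$. So the sequence is convexly $\alpha$-separated, a contradiction.
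\end{proof}

\section{Bounds for Arbitrary Bodies} \label{s:general}

We now assemble the proof of the main theorem. Lemma~\ref{lem:coarse} provides an initial cover, which we refine in three phases, each using Lemma~\ref{lem:reduce} with different parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to cover $G$ by $m^{O(L^2)}$ sets of diameter $O(L^2\alpha)$. If $\alpha \geq 1$, Lemma~\ref{lem:coarse} does this. Assume that $\alpha < 1$. The lemma then gives $m^2$ pieces of diameter $O(L^2)$.

\medskip\noindent\emph{Phase 1: Reducing the diameter to $1$.}
Apply Lemma~\ref{lem:reduce} to each piece, with $r = 2$ and with $J = O(L^2)$ large enough that $\eta \leq 1/8$. The number of pieces is multiplied by $(2m)^J = m^{O(L^2)}$, and the new pieces have diameter at most $4J\alpha + 1/2$. If $4J\alpha \geq 1/2$, this is $O(L^2\alpha)$, and we are done. Otherwise, by Eq.~\eqref{eq:diam}, all pieces have diameter at most $R\alpha$, where $R = \min\{1/\alpha, m\}$. From now on we use the bound $e^{2\Delta} - 1 \leq 7\Delta$, which is valid for $\Delta \leq 1$.

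\medskip\noindent\emph{Phase 2: Reducing the diameter to $O(k\alpha)$.}
Let $R_0 = 44^3 k$, and suppose that $R \geq R_0$. Set $\rho = (kR^2)^{1/3}$, so that $2 \leq \rho \leq R/44$. Apply Lemma~\ref{lem:reduce} with $\Delta = R\alpha$, $J = 1$, and $r = \lceil \rho \rceil$. This is permitted, because
\[
    \eta ~\leq~ 7R\alpha\sqrt{2k/\rho} ~\leq~ 10\rho\alpha ~\leq~ R\alpha/4 ~\leq~ 1/4.
\]
Since $r \leq 2\rho \leq m$, each piece is replaced by at most $m^2$ pieces. Their diameter is at most
\[
    2r\alpha + 4\eta ~\leq~ 44\rho\alpha ~=~ R'\alpha,
    \qquad\text{where } R' = (R_0 R^2)^{1/3} \leq R.
\]
Each such round multiplies $\ln(R/R_0)$ by $2/3$. Initially this quantity is at most $k$. Thus, after $O(L)$ rounds (possibly none), we have $R \leq eR_0$, and the number of pieces has grown by a factor of $m^{O(L)}$.

\medskip\noindent\emph{Phase 3: Reducing the diameter to $O(L\alpha)$.}
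The pieces now have diameter at most $\min\{1, eR_0\alpha\}$. Apply Lemma~\ref{lem:reduce} with $r = 2$. Since $\eta = O(k^{3/2}\,2^{-J/2}\alpha)$, some $J = O(L)$ makes $\eta \leq \alpha/2 \leq 1/2$. The number of pieces grows by another factor of $m^{O(L)}$, and their diameter is at most $4J\alpha + 2\alpha = O(L\alpha)$.

\medskip
Altogether there are $m^{O(L^2)}$ pieces, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
For~(i), Eq.~\eqref{eq:am} gives $\Mc(G,K;16\alpha/3) \leq 11m^3 \leq m^4$. Apply Theorem~\ref{thm:main} with $16\alpha/3$ and $m^4$ in place of $\alpha$ and $m$, noting that $\ln\ln m^4 \leq 3L$.

For~(ii), apply Theorem~\ref{thm:main} to the polar pair. This gives $M(K^\circ,G^\circ;\beta) \leq m^{O(L^2)}$ for some $\beta = O(L^2\alpha)$. By Eq.~\eqref{eq:am}, $\Mc(G,K;16\beta/3) \leq 11\,M(K^\circ,G^\circ;\beta)^3 \leq m^{O(L^2)}$.
\end{proof}

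\section{Bounds for Large Radii and for Ellipsoids} \label{s:lossless}

In this section we prove Theorem~\ref{thm:lossless}. Both parts rest on the fact that passing to dual points shortens distances by at most an additive term.

\begin{lemma} \label{lem:transfer}
If every point of $G$ has a $\Lambda$-dual point, then $M(G,K;\alpha + \ln\Lambda) \leq M(K^\circ,G^\circ;\alpha)$.
\end{lemma}

\begin{proof}
Let $x,u \in G$ have $\Lambda$-dual points $x^*,u^*$. Since $x^*(x) = u^*(u) = 1$, Eq.~\eqref{eq:cross} gives
\[
    d_{G^\circ}(x^*,u^*) ~\geq~ \tfrac12 \ln\big( x^*(u)\,u^*(x) \big) ~\geq~ d_K(x,u) - \ln\Lambda.
\]
Hence the dual points of an $(\alpha + \ln\Lambda)$-separated set are $\alpha$-separated.
\end{proof}

Part~(i) of Theorem~\ref{thm:lossless} follows from this and Lemma~\ref{lem:dual-point}, because $\ln\Lambda = 2\alpha + L + \ln 576 < 2\alpha + L + 7$.

For part~(ii), let $E$ be the Euclidean unit ball. We use the following theorem.

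\begin{lemma}[Artstein, Milman, and Szarek~\cite{AMS04}] \label{lem:ams}
There are absolute constants $c,q \geq 1$ such that, for every origin-symmetric convex body $T \subset \RE^d$ and every $\eps > 0$,
\[
    N(T, c\,\eps E) \leq N(E,\eps T^\circ)^q
    \qquad\text{and}\qquad
    N(E, c\,\eps T^\circ) \leq N(T,\eps E)^q.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lossless}(ii)]
If $G$ is an ellipsoid, then so is $G^\circ$. It therefore suffices to assume that $K$ is an ellipsoid and to prove the inequality in both directions. Let $n = M(G,K;\alpha)$ and $n^\circ = M(K^\circ,G^\circ;\alpha)$.

The formulas in Eq.~\eqref{eq:cross} do not refer to the origin, and we take them as the definitions of the two metrics. They are affinely invariant, so we may assume that $K = K^\circ = E$. Then $f_y(x) = 1 - \inner{x}{y}$ is the Lorentz product of $(1,x)$ and $(1,y)$. Applying a hyperbolic isometry to both $x$ and $y$ multiplies $f_y(x)$ by a positive function of $x$ and a positive function of $y$. This preserves both metrics and the existence of $\Lambda$-dual points. We may thus move any chosen point of $G$ to the origin. Recall that $d_E(x,x') \geq \|x - x'\|$, and that $d_E(x,x') = O(\|x - x'\|)$ for points within Hilbert distance $2$ of the origin.

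\medskip\noindent\emph{Bounding the packing number of $G$.}
At the origin, $e^{F(u,0)} = 1 + \|u\| \leq 2$, so the constant function is a $2$-dual point. Hence every point of $G$ has a $2$-dual point, and Lemma~\ref{lem:transfer} gives $M(G,K;\alpha + \ln 2) \leq n^\circ$. This settles the case $\alpha \geq 1$.

If $\alpha < 1$, then $G$ is covered by $n^\circ$ balls of radius $2$ centered in $G$. Move the center of one of them to the origin, and let $T = G - G$, which contains $G$. Suppose that $y,y' \in E$ satisfy $d_{G^\circ}(y,y') < \alpha$. Taking $x' = 0$ in Eq.~\eqref{eq:cross}, we get $|\ln f_y(x) - \ln f_{y'}(x)| \leq 2\alpha$ for $x \in G$. Both values are at most $2$, so $|\inner{x}{y-y'}| \leq 4\alpha$, and $y - y' \in 8\alpha T^\circ$. Therefore $N(E,8\alpha T^\circ) \leq n^\circ$. By Lemma~\ref{lem:ams}, $G$ is covered by $(n^\circ)^q$ Euclidean balls of radius $8c\alpha$. Within the chosen Hilbert ball, these have Hilbert diameter $O(\alpha)$. Summing over the Hilbert balls, $M(G,K;O(\alpha)) \leq (n^\circ)^{q+1}$.

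\medskip\noindent\emph{Bounding the packing number of $K^\circ$.}
We regard points of $G$ also as points of $K^\circ = E$. Let $Z$ be a maximal $\alpha$-separated subset of $G$, so that $|Z| \leq n$. Given $y \in E$, let $v \in G$ minimize $f_y(x)/\sqrt{1 - \|x\|^2}$ over $x \in G$. A hyperbolic isometry changes this function only by a constant factor, so we may move $v$ to the origin. Differentiating along segments of $G$ from the origin gives $\inner{x}{y} \leq 0$ for all $x \in G$. Thus $1 \leq f_y \leq 2$ on $G$, and $d_{G^\circ}(y,v) \leq \frac12 \ln 2$. Some $z \in Z$ has $d_E(v,z) < \alpha$, and $d_{G^\circ}(v,z) \leq d_E(v,z)$ by Eq.~\eqref{eq:cross}, since $G \subset E$. So the $d_{G^\circ}$-balls of radius $\alpha + \frac12\ln 2$ about the points of $Z$ cover $K^\circ$. This settles the case $\alpha \geq 1$.

If $\alpha < 1$, move a point $z \in Z$ to the origin, and again let $T = G - G$. Every $y$ in the ball about $z$ has $f_y \geq e^{-2}/2$ on $G$. Since $G$ is covered by $n$ Euclidean balls of radius $\alpha$, we have $N(T,2\alpha E) \leq n^2$. By Lemma~\ref{lem:ams}, $E$ is covered by $n^{2q}$ translates of $2c\alpha T^\circ$. If $y$ and $y'$ lie in the same translate, then $|f_y - f_{y'}| \leq 4c\alpha$ on $G$. If they also lie in the ball about $z$, the lower bound on $f_y$ and $f_{y'}$ gives $d_{G^\circ}(y,y') = O(\alpha)$. Summing over $Z$, we obtain $M(K^\circ,G^\circ;O(\alpha)) \leq n^{2q+1}$.
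\end{proof}

\section*{Conclusions}

We have shown that, in every Hilbert geometry, convexified packing controls ordinary packing up to factors that are doubly logarithmic in the packing number and independent of the dimension. With the duality stage of Arya and Mount, this gives dimension-free polarity bounds for both kinds of packing, for all bodies and radii. The losses disappear at large radii, and at all radii when one of the bodies is an ellipsoid.

Three questions remain. First, we have not determined the true loss in Theorem~\ref{thm:main}. When $\diam G \leq 1$, only the last two phases of the proof are needed, and $L^2$ improves to $L$. We do not know whether large diameters force any further loss. Second, we do not know the smallest additive term that can replace $L + 7$ in Theorem~\ref{thm:lossless}(i). Third, the counterexample of~\cite{OAI26} concerns ordinary packing only, so Theorem~\ref{thm:duality}(ii) might hold with absolute constants, as it does for symmetric bodies in normed spaces~\cite{AMST04}. This exact form of the second problem of Arya and Mount is still open.

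\end{document}
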